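\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{The energy condition equivalent to\\ holographic strong subadditivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the bulk condition equivalent to strong subadditivity of covariant holographic entanglement entropy in 2+1 dimensions, assuming no symmetry and making no expansion around the vacuum. For any boundary-anchored space-like geodesic without conjugate points, the phases of two complex second derivatives of its length are exactly integrals of the null Ricci curvature along it, with explicit positive weights. In the absence of phase transitions, strong subadditivity for adjacent intervals holds if and only if these integrals are non-negative. We also give necessary and sufficient conditions when geodesics exchange dominance, and extend the results to strips in any dimension. An explicit spacetime obeys strong subadditivity for all finite unions of intervals, while violating the null curvature condition, its unweighted average, and entanglement wedge nesting.
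\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement entropy of a spatial region $A$ is the von Neumann entropy $S(A)=-\mathrm{Tr}\,\rho_A\log\rho_A$ of its reduced state. In a theory with a classical Einstein dual it is given by the Ryu--Takayanagi formula \cite{RT} and its covariant version, due to Hubeny, Rangamani and Takayanagi (HRT) \cite{HRT}:
\begin{equation}
S(A)=\frac{\mathrm{Area}(\Sigma(A))}{4G_N}.
\end{equation}
Here $\Sigma(A)$ is the extremal surface of least area homologous to $A$. Every quantum system obeys the two strong subadditivity inequalities
\begin{subequations}
\begin{align}
S(A\cup B)+S(B\cup C)&\geq S(A)+S(C),\\
S(A\cup B)+S(B\cup C)&\geq S(B)+S(A\cup B\cup C),
\end{align}
\end{subequations}
which we call SSA1 and SSA2, as in \cite{P}. The holographic entropy satisfies them automatically on a static slice \cite{HT}. In general it need not, so they restrict the bulk geometry.

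Numerical studies of Vaidya spacetimes \cite{AT,CHH,CKPT,Cag} linked this restriction to the null curvature condition (NCC), $R_{\mu\nu}k^\mu k^\nu\geq0$ for all null $k$. Wall proved that the NCC is sufficient for strong subadditivity and for the nesting of entanglement wedges \cite{Wall}. It is not necessary. For Poincar\'e invariant geometries in 2+1 dimensions, Lashkari, Rabideau, Sabella-Garnier and Van Raamsdonk showed that SSA2 is equivalent to an average of the NCC over each geodesic \cite{LRSV}, building on \cite{CH,MS}. They, and independently Bhattacharya, Hubeny, Rangamani and Takayanagi \cite{BHRT}, found a similar average at first order around AdS$_3$. The latter authors conjectured that it persists at the non-linear level (see also \cite{book}).

Prudenziati \cite{P} discussed the integrated condition in static spacetimes and the pointwise one in time dependent spacetimes. He traced violations of SSA2 to null or time-like separations between $\Sigma(B)$ and $\Sigma(A\cup B\cup C)$, and asked whether the energy condition can be modified so that it corresponds exactly to SSA2. The closest later results that we know are necessary conditions. Khandker, Kundu and Li derived weighted integrals of the null energy from SSA2, for perturbations of AdS and a special family of exact metrics \cite{KKL}. Engelhardt and Fischetti used the Jacobi equation to derive constraints from wedge nesting \cite{EF}.

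This paper has three aims. The first is an exact formula relating the second derivatives of the entropy to two positively weighted integrals $\E_\pm$ of the null curvature (Theorem~\ref{phase}). The second is to answer the question of \cite{P}: without phase transitions SSA2 is equivalent to $\E_\pm\geq0$ (Theorem~\ref{one}), and a modified criterion remains exact with them (Theorem~\ref{many}). The third is to show that the weights cannot be dropped, and that SSA2 does not imply nesting (Proposition~\ref{wall}). We assume no symmetry, field equation or maximin principle. We do assume that the geodesics computing the entropy have no conjugate points and come in smooth families, as specified in each theorem.

We proceed in order of increasing generality. After the preliminaries of section~\ref{facts} we treat one geodesic, then one family of geodesics, then competing families, and finally strips in higher dimensions. Two appendices contain the analysis near the boundary and the computations for the main example.

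\section{Preliminary facts on intervals and geodesics}\label{facts}

\subsection{Local form of SSA2}

The boundary is the Minkowski plane or the cylinder $x\sim x+2\pi$, with null coordinates $y^a=(u,v)=(x+t,x-t)$ and metric $h_0=du\,dv$. For two points $p,q$ put $\Delta u=u_q-u_p$ and $\Delta v=v_q-v_p$. We write $p<q$ if both are positive and $p\leq q$ if both are non-negative. An interval is a pair $p<q$. On the cylinder we use lifts with $\Delta u,\Delta v<2\pi$. Let $\K$ be the set of all intervals, or of those with end points in a given open time strip or causal diamond. It is a convex open subset of $\mathbb{R}^4$.

Let $\LL(p,q)$ be $4G_N$ times the entropy of an interval, with the constant cutoff term subtracted. Three adjacent intervals have end points $p_1\leq p_2<p_3\leq p_4$, where we allow $A$ and $C$ to be null. SSA2 reads
\begin{equation}\label{four}
\LL(p_1,p_3)+\LL(p_2,p_4)-\LL(p_2,p_3)-\LL(p_1,p_4)\geq0 .
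\end{equation}
For smooth $\LL$ the left side is the average of $(p_2-p_1)^a(p_4-p_3)^b\,\partial_{p^a}\partial_{q^b}\LL$ over a parallelogram in $\K$. Hence, as noted in \cite{LRSV}, SSA2 for all adjacent intervals is equivalent to
\begin{equation}\label{local}
\partial_{p^a}\partial_{q^b}\LL\geq0,\qquad a,b\in\{u,v\}.
\end{equation}
By mollification the same is true for continuous $\LL$, with \eqref{local} read in the sense of distributions. The two inequalities with $a\neq b$ correspond to null $A$ and $C$ of opposite slopes, the configuration of \cite{CH}.

\subsection{Geodesics and Jacobi fields}

The bulk is a smooth, oriented and time oriented Lorentzian three-manifold. Near the boundary $z=0$ we require
\begin{equation}\label{asym}
g=\frac{F^2dz^2+h_{ab}\,dy^ady^b}{z^{2\nu}},\qquad F-1,\ h-h_0=O(z^\delta),\qquad\delta>\nu-1 .
\end{equation}
The bounds are locally uniform in $y$ and persist under any number of derivatives $z\partial_z$ and $\partial_a$. Asymptotically AdS$_3$ spacetimes have $\nu=1$. We allow any $\nu\geq1$ for use in section~\ref{strips}.

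A unit speed space-like geodesic $\gamma(s)$ is \emph{anchored} at $p$ and $q$ if it tends to these points as $s\to-\infty$ and $s\to+\infty$, and the momentum $\xi_a=g(\dot\gamma,\partial_a)$ has finite limits there. Put $P=-\xi|_p$. If $L_\epsilon$ is the length of $\gamma$ cut off at $z=\epsilon$, its renormalized length is $L=\lim_{\epsilon\to0}(L_\epsilon-2\int_\epsilon^1z^{-\nu}dz)$. The following facts are proved in appendix~\ref{A}.

\begin{lemma}\label{ends}
\textup{(a)} The anchored geodesics near $\gamma$ are smoothly parameterized by $(p,P)$, and
\begin{equation}\label{first}
dL=P_a\,dp^a+\xi_b|_q\,dq^b .
\end{equation}
\textup{(b)} There are parallel null normals $k_\pm$ along $\gamma$, with $g(k_+,k_-)=1$, asymptotic at $p$ to $-\sqrt2z^\nu\partial_v$ and $-\sqrt2z^\nu\partial_u$ respectively. At both ends
\[
R_\pm\equiv R_{\mu\nu}k_\pm^\mu k_\pm^\nu=O(z^{2\nu-2+\delta'}),\qquad\delta'=\min(\delta,\nu).
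\]
\textup{(c)} Differentiating at fixed $p$, define
\[
Z=\frac{\partial\gamma}{\partial P_u}+i\frac{\partial\gamma}{\partial P_v},\qquad
\alpha=g(Z,k_-),\qquad\beta=g(Z,k_+),\qquad J_{ba}=\frac{\partial q^b}{\partial P_a}.
\]
Then $\dot\alpha$ and $\dot\beta$ are bounded near $p$, and for some positive constants $\kappa,\kappa_\pm$
\begin{align}
z^{-1}\alpha&\to\kappa, & z^{-1}\beta&\to i\kappa &&\text{at }p,\label{atp}\\
z^\nu\alpha&\to\kappa_-(J_{uu}+iJ_{uv}), & z^\nu\beta&\to\kappa_+(J_{vu}+iJ_{vv}) &&\text{at }q.\label{atq}
\end{align}
\end{lemma}

The normal part of $Z$ is $\alpha k_++\beta k_-$, and it solves the Jacobi equation. Let $T(X,Y)=g(R(X,\dot\gamma)\dot\gamma,Y)$. Taking traces in the frame $(\dot\gamma,k_+,k_-)$ gives $T(k_\pm,k_\pm)=R_\pm$ and $2T(k_+,k_-)=R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu$. The Jacobi equation therefore becomes
\begin{equation}\label{jacobi}
\ddot\alpha=V\alpha-R_-\beta,\qquad\ddot\beta=V\beta-R_+\alpha,\qquad V=-\tfrac12R_{\mu\nu}\dot\gamma^\mu\dot\gamma^\nu .
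\end{equation}
This is the three dimensional case of the system used in \cite{EF}. The determinant of the two real Jacobi fields in $Z$ is
\begin{equation}
D=\im(\bar\alpha\beta).
\end{equation}
We call $\gamma$ \emph{regular} if no point of it, including $q$, is conjugate to $p$. This means that $D$ never vanishes and $J$ is invertible. A regular geodesic belongs to a smooth family parameterized by $(p,q)$, and \eqref{first} gives
\begin{equation}\label{hess}
\partial_{p^a}\partial_{q^b}L=\frac{\partial P_a}{\partial q^b}=(J^{-1})_{ab}.
\end{equation}

\section{A single geodesic}

\subsection{Null curvature as a phase}

On a regular geodesic $D>0$ by \eqref{atp}, so $\alpha$ and $\beta$ never vanish. Define the strictly positive weights
\begin{equation}\label{weights}
w_+(s)=D(s)\int_s^\infty\frac{ds'}{|\beta(s')|^2},\qquad
w_-(s)=D(s)\int_s^\infty\frac{ds'}{|\alpha(s')|^2}.
\end{equation}
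We say that $\gamma$ obeys the \emph{weighted NCC} if both of the integrals
\begin{equation}\label{E}
\E_\pm=\int_\gamma w_\pm\,R_{\mu\nu}k_\pm^\mu k_\pm^\nu\,ds
\end{equation}
are non-negative. With Einstein's equations one may replace $R_{\mu\nu}$ by $8\pi G_NT_{\mu\nu}$ in the integrand.

\begin{theorem}\label{phase}
On every regular geodesic the integrals \eqref{E} converge absolutely, and there are $\rho_\pm>0$ such that
\begin{equation}\label{main}
\partial_{u_q}(\partial_{u_p}+i\partial_{v_p})L=\rho_+e^{i\E_+},\qquad
\partial_{v_q}(\partial_{v_p}+i\partial_{u_p})L=\rho_-e^{i\E_-}.
\end{equation}
Moreover
\begin{equation}\label{bound}
|\E_++\E_-|<\frac\pi2 .
\end{equation}
\end{theorem}

\begin{proof}
Near either end $ds\simeq z^{-\nu}|dz|$. The limits \eqref{atp} and \eqref{atq} are non-zero, so $w_\pm=O(z^{1-\nu})$ at both ends. Thus $w_\pm R_\pm\,ds=O(z^{\delta'-1})\,dz$, which is integrable.

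We now follow the phases of $\alpha$ and $\beta$, in the spirit of the Pr\"ufer angle of Sturm--Liouville theory. The real potential $V$ drops out of the combinations
\[
\frac{d}{ds}\im(\bar\beta\dot\beta)=R_+D,\qquad\frac{d}{ds}\im(\bar\alpha\dot\alpha)=-R_-D,
\]
which follow from \eqref{jacobi}. Both $\bar\beta\dot\beta$ and $\bar\alpha\dot\alpha$ tend to zero at $p$. Hence
\[
\frac{d\arg\beta}{ds}=\frac1{|\beta|^2}\int_{-\infty}^sR_+D\,ds',\qquad
\frac{d\arg\alpha}{ds}=-\frac1{|\alpha|^2}\int_{-\infty}^sR_-D\,ds' .
\]
Take the continuous arguments that start at $\arg\alpha=0$ and $\arg\beta=\pi/2$. Integrate over $\gamma$ and exchange the order of integration, which absolute convergence allows. The result is
\begin{equation}\label{args}
\arg\alpha|_q=-\E_-,\qquad\arg\beta|_q=\frac\pi2+\E_+ .
\end{equation}
By \eqref{atq} there are then $r_\pm>0$ with
\[
J=\begin{pmatrix}r_-\cos\E_-&-r_-\sin\E_-\\-r_+\sin\E_+&r_+\cos\E_+\end{pmatrix},\qquad\det J=r_+r_-\cos(\E_++\E_-).
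\]
Since $D>0$, the difference $\arg\beta-\arg\alpha$ stays in $(0,\pi)$. Its limit at $q$ gives $|\E_++\E_-|\leq\pi/2$, and $\det J\neq0$ excludes equality. This proves \eqref{bound} and shows that $\det J>0$. Finally
\[
J^{-1}=\frac1{\det J}\begin{pmatrix}r_+\cos\E_+&r_-\sin\E_-\\r_+\sin\E_+&r_-\cos\E_-\end{pmatrix},
\]
and \eqref{hess} gives \eqref{main} with $\rho_\pm=r_\pm/\det J$.
\end{proof}

The bound \eqref{bound} is what allows two integrals to control all four inequalities \eqref{local}.

\begin{corollary}\label{point}
At a regular geodesic, the four derivatives $\partial_{p^a}\partial_{q^b}L$ are non-negative if and only if
\begin{equation}\label{turn}
\E_+\geq2\pi n\quad\text{and}\quad\E_-\geq-2\pi n\qquad\text{for some integer }n.
\end{equation}
In that case $\E_\pm\mp2\pi n\in[0,\pi/2)$. In particular the weighted NCC, which is the case $n=0$, implies all four inequalities.
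\end{corollary}

\begin{proof}
If \eqref{turn} holds, the numbers $\E_\pm\mp2\pi n$ are non-negative and their sum is less than $\pi/2$. Their sines and cosines are then non-negative. Conversely, non-negative sines and cosines give $\E_\pm\in2\pi n_\pm+[0,\pi/2]$, and \eqref{bound} forces $n_++n_-=0$.
\end{proof}

By \eqref{args}, $n$ counts the full turns that the Jacobi fields make around $\gamma$. To fix it we use \emph{short} geodesics, meaning those that leave a given point $p$ with $\xi=\lambda^\nu dx$ and $\lambda$ large. The next lemma is also proved in appendix~\ref{A}.

\begin{lemma}\label{short}
The functions $\E_\pm$ are continuous on the set of regular geodesics. As $\lambda\to\infty$ the short geodesics shrink to $p$. For large $\lambda$ they are anchored and regular, with $|\E_\pm|<\pi/4$.
\end{lemma}

\subsection{Discussion and geometric description}\label{discussion}

The weights are computed from the curvature along $\gamma$ alone, through the linear system \eqref{jacobi}. In AdS$_3$ we have $V=1$, $\alpha=e^s$ and $\beta=ie^s$, so $w_\pm=1/2$. To first order around the Poincar\'e vacuum, \eqref{main} gives
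\[
\partial_{v_p}\partial_{u_q}L=\frac1{2\Delta u^2}\int_\gamma R_+\,ds .
\]
This is the relation of \cite{LRSV,BHRT}, up to the constant normalization of the null vectors.

The conjecture of \cite{BHRT} is that the two entanglement densities, $\partial_{v_p}\partial_{u_q}S$ and $\partial_{u_p}\partial_{v_q}S$ in our conventions, equal $(8G_N)^{-1}\int_\gamma R_{\mu\nu}N_\pm^\mu N_\pm^\nu\,ds$ in every background. The null normals $N_\pm$ are specified there only in AdS$_3$, where they are parallel along $\gamma$. Theorem~\ref{phase} proves this formula whenever $|\E_\pm|<\pi$, with
\[
N_\pm=\Big(2\rho_\pm w_\pm\frac{\sin\E_\pm}{\E_\pm}\Big)^{1/2}k_\pm .
\]
We show in section~\ref{dw} that the formula is false if the $N_\pm$ are required to stay parallel.

The inequalities \eqref{local} also have a direct geometric meaning. Near $p$ the geodesic is
\begin{equation}\label{leave}
y^a(z)=p^a-\frac{z^{\nu+1}}{\nu+1}\,h_0^{ab}P_b+o(z^{\nu+1}).
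\end{equation}
By \eqref{hess}, SSA2 says that neither component of $P$ decreases when $q$ moves outward. So to leading order near the fixed end point, the geodesic moves outward in a space-like or null direction. Nesting demands this along the whole geodesic, while SSA2 tests it only at the common end point.

\section{Case without phase transitions}

\subsection{Generic adjacent intervals}

\begin{theorem}\label{one}
Suppose that $\LL$ is the renormalized length of one smooth family of regular geodesics over $\K$, and that this family contains the short geodesics at some boundary point. Then the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every geodesic of the family obeys the weighted NCC.
\item[\textup{(b)}] SSA2 holds for all adjacent intervals.
\item[\textup{(c)}] SSA2 holds for adjacent intervals with $A$ and $C$ null and of opposite slopes.
\end{enumerate}
\end{theorem}

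\begin{proof}
Corollary~\ref{point} and \eqref{local} show that (a) implies (b), and (c) is a special case of (b). Assume (c). Then \eqref{local} holds for $a\neq b$, so $\sin\E_\pm\geq0$ on $\K$ by \eqref{main}. The functions $\E_\pm$ are continuous and $\K$ is connected. Each of them therefore stays in a single interval $[2\pi n_\pm,2\pi n_\pm+\pi]$. On a short geodesic $|\E_\pm|<\pi/4$, so $n_\pm=0$. This is (a).
\end{proof}

The weights involve a choice of boundary rest frame and of one end of the geodesic. Since (b) involves neither, condition (a) does not depend on these choices. The equivalence of (b) and (c) extends to states without symmetry the conclusion of \cite[appendix A]{P} that null $A$ and $C$ give the strongest constraint.

\subsection{Vaidya example}

For any smooth mass function $m$, the metric
\[
g=-(r^2-m(\tau))\,d\tau^2+2\,dr\,d\tau+r^2dx^2
\]
takes the form \eqref{asym} in Fefferman--Graham coordinates. For null $k$ it has $R_{\mu\nu}k^\mu k^\nu=m'(\tau)(k^\tau)^2/2r$.

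Suppose that $m'(t_0)<0$ at some time. The short geodesics at $t_0$ lie where $m'<0$, so $R_\pm\leq0$ on them. The two cannot vanish at the same point, because $\partial_r$ is the only null direction with $k^\tau=0$. By Lemma~\ref{short}, one of $\E_\pm$ lies in $(-\pi/4,0)$, and \eqref{main} gives a negative mixed derivative. Thus SSA2 forces $m'\geq0$ everywhere, provided that small intervals are computed by the family containing the short geodesics.

This accounts for the violations found numerically in 2+1 dimensions \cite{AT,Cag} when the mass decreases. The Vaidya family cannot separate the weighted NCC from the pointwise one, because every part of its matter reaches the boundary.

\subsection{Domain wall example}\label{dw}

The two conditions do differ when the negative energy lies deep in the bulk. Choose a smooth non-increasing function $c(z)$, equal to $1$ for $z\leq1$ and to a constant $c_0\in(0,1)$ for $z\geq2$, such that $X(z)=zc(z)$ has $X'>0$. Such functions exist for $c_0$ close to $1$. Define
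\begin{equation}\label{dwmetric}
g=\frac{du\,dv+F(z)^2dz^2}{z^2},\qquad F(z)=\frac2\pi\int_0^{\pi/2}X'(z\sin\phi)\,d\phi .
\end{equation}
The function $F$ is smooth and positive, and $F=1$ for $z\leq1$.

\begin{proposition}\label{wall}
The spacetime \eqref{dwmetric} has the following properties.
\begin{enumerate}
\item[\textup{(a)}] It satisfies the hypotheses of Theorem~\ref{one} and the weighted NCC. Both SSA1 and SSA2 hold for all adjacent intervals.
\item[\textup{(b)}] The NCC fails at every point with $z>2$.
\item[\textup{(c)}] Nesting fails: for some adjacent space-like $A,B,C$, the vertices of $\Sigma(B)$ and $\Sigma(A\cup B\cup C)$ are time-like separated.
\item[\textup{(d)}] For all sufficiently long intervals at equal time, $\E_\pm=0$ but $\int_\gamma R_\pm\,ds<0$.
\end{enumerate}
\end{proposition}

The proof is in appendix~\ref{B}, and section~\ref{unions} extends (a) to all finite unions of intervals. That a domain wall can obey SSA2 without the NCC was already observed in \cite{LRSV}. Part (c) shows that the time-like separations studied in \cite{P} can occur in a spacetime where no instance of strong subadditivity fails. An argument that places $\Sigma(B)$ and $\Sigma(A\cup B\cup C)$ on one achronal slice therefore cannot reach the optimal condition. Part (d) disproves the conjecture of \cite{BHRT} with parallel normals.

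\section{Case with phase transitions}

\subsection{Generic adjacent intervals}

Around stars and black holes several geodesics compete, and $\LL$ is not smooth. We make the following assumption.

\medskip\noindent\textbf{Assumption H.} \emph{The function $\LL$ is locally Lipschitz on $\K$. Outside a closed set $\mathcal Z$ of zero three dimensional Hausdorff measure, it is locally the minimum of finitely many functions $\ell_i$. Each $\ell_i$ is a constant plus the renormalized length of a smooth family of regular geodesics.}

\medskip
The constants allow for closed geodesics required by homology. The set $\mathcal Z$ allows for critical loci of codimension two, where a first order transition ends.

Call the $i$-th geodesic \emph{active} at an interval $I\notin\mathcal Z$ if $I$ lies in the closure of the interior of $\{\LL=\ell_i\}$. Finitely many closed sets $\{\LL=\ell_i\}$ cover a neighbourhood of $I$, so the union of their interiors is dense in it. Thus some index is active at every such $I$. An index that is active sufficiently near $I$ is also active at $I$. Near $I$ we may therefore discard all indices not active at $I$.

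Call $I$ a \emph{transition} if the differentials $d\ell_i$ of the active indices are not all equal but lie on one affine line. The usual case is the crossing of two branches. Let $\omega$ be a non-zero difference of two of these differentials. The transition is \emph{ordered} if
\begin{equation}\label{ordered}
\omega(\partial_{p^a})\,\omega(\partial_{q^b})\leq0\qquad\text{for all }a,b\in\{u,v\}.
\end{equation}
By \eqref{first}, \eqref{leave} and its analogue at $q$, this says that the same geodesic lies outside the other near both end points, at space-like or null separation to leading order.

\begin{theorem}\label{many}
Under Assumption H, SSA2 holds for all adjacent intervals if and only if
\begin{enumerate}
\item[\textup{(i)}] every active geodesic satisfies \eqref{turn}, and
\item[\textup{(ii)}] every transition is ordered.
\end{enumerate}
When these hold, $n=0$ for every active geodesic that can be joined to a sufficiently short one by a continuous path of active geodesics. It is also zero if some non-zero real normal Jacobi field vanishing at $p$ is nowhere time-like. On all such geodesics \textup{(i)} is the weighted NCC.
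\end{theorem}

\begin{proof}
\emph{Necessity.} On the interior of $\{\LL=\ell_i\}$, SSA2 gives $\partial_{p^a}\partial_{q^b}\ell_i\geq0$. By continuity this holds wherever $i$ is active, and Corollary~\ref{point} gives (i).

Let $I$ be a transition. As $\epsilon\to0^+$, the function $Y\mapsto(\LL(I+\epsilon Y)-\LL(I))/\epsilon$ tends to $\min_id\ell_i(Y)$, with $i$ running over the active indices. Up to a linear function this is $\psi(Y)=\min(0,\omega(Y))$, where $\omega$ is the difference of the two extreme differentials. The limit inherits \eqref{four}, so
\[
\psi(-e)+\psi(e')\geq\psi(0)+\psi(e'-e)
\]
for all positive multiples $e$ of $\partial_{p^a}$ and $e'$ of $\partial_{q^b}$. If \eqref{ordered} failed, we could arrange $\omega(e)=\omega(e')=\pm1$ and obtain $-1\geq0$. This proves (ii).

\emph{Sufficiency.} Fix $a$ and $b$. Outside $\mathcal Z$, the right derivative of $\LL$ in the direction $\partial_{p^a}$ is
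\[
f=\min_{i\ \mathrm{active}}\partial_{p^a}\ell_i .
\]
Since $\LL$ is locally Lipschitz, $f$ represents its distributional derivative. To prove \eqref{local} it is enough to show that $f$ is non-decreasing on almost every line parallel to $\partial_{q^b}$.

Cover $\K\setminus\mathcal Z$ by countably many neighbourhoods as in Assumption H. The points where the active differentials do not lie on one line are contained in countably many submanifolds of codimension two, of the form $\ell_i=\ell_j=\ell_k$. Almost every line misses these and $\mathcal Z$. By Sard's theorem, almost every line is also transverse to all the hypersurfaces $\{\ell_i=\ell_j,\ d\ell_i\neq d\ell_j\}$. Take such a line, with parameter $\theta$, and fix $\theta_0$ on it.

For $\theta$ near $\theta_0$ we have $f(\theta)=\partial_{p^a}\ell_i(\theta)$, where $i$ is active at $\theta$ and hence at $\theta_0$. By definition $\partial_{p^a}\ell_i(\theta_0)\geq f(\theta_0)$. We claim that equality holds if $\theta<\theta_0$. This is clear when all active differentials at $\theta_0$ agree. Otherwise $\theta_0$ is a transition. By transversality we may take $\omega(\partial_{q^b})>0$, and then $\omega(\partial_{p^a})\leq0$ by (ii). An index that is minimal just before $\theta_0$ has the largest value of $\partial_{q^b}\ell_i(\theta_0)$. It therefore has the smallest value of $\partial_{p^a}\ell_i(\theta_0)$, as claimed.

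By (i) and Corollary~\ref{point}, each of these functions $\partial_{p^a}\ell_i$ has non-negative $\theta$-derivative at $\theta_0$. It follows that
\[
\liminf_{\theta\to\theta_0}\frac{f(\theta)-f(\theta_0)}{\theta-\theta_0}\geq0
\]
from both sides, at every $\theta_0$. Such a function is non-decreasing: bisecting an interval of negative mean slope would produce a point where the inequality fails.

\emph{The integer.} By Corollary~\ref{point} and Lemma~\ref{short}, $n$ is constant along a path of active geodesics and zero on short ones. A real Jacobi field vanishing at $p$ is a multiple of one with components $\mathrm{Re}(e^{-i\chi}\alpha)$ and $\mathrm{Re}(e^{-i\chi}\beta)$, and these never vanish together. If the field is nowhere time-like, then after a change of overall sign both are non-negative everywhere. So $\beta$ stays in a closed half plane, $|\E_+|\leq\pi$ by \eqref{args}, and $n=0$.
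\end{proof}

\subsection{Spinning star example}

Condition (ii) constrains matter that the geodesics do not meet. Suppose that a star on the cylinder has a stationary vacuum exterior. Suppose also that the half circle $\Delta u=\Delta v=\pi$ has two active geodesics, which lie in the exterior and pass on opposite sides of the star.

Let the exterior be locally obtained from Poincar\'e AdS$_3$ by the boundary maps $u\mapsto\tan(\mu u/2)$ and $v\mapsto\tan(\bar\mu v/2)$, with real $\mu,\bar\mu\in(0,2)$. The energy $E$ above the vacuum and the spin $\mathcal J$ then satisfy $E+\mathcal J\propto1-\mu^2$ and $E-\mathcal J\propto1-\bar\mu^2$, with the same positive constant. One length is
\[
\ell_1=\log\Big(\frac4{\mu\bar\mu}\sin\frac{\mu\Delta u}2\sin\frac{\bar\mu\Delta v}2\Big),
\]
and $\ell_2$ is the same expression with $2\pi-\Delta u$ and $2\pi-\Delta v$. Both geodesics have $\E_\pm=0$. At the half circle
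\[
\omega=d\ell_1-d\ell_2=\mu\cot\frac{\pi\mu}2\,d\Delta u+\bar\mu\cot\frac{\pi\bar\mu}2\,d\Delta v .
\]
So \eqref{ordered} holds exactly when $(1-\mu)(1-\bar\mu)\geq0$, that is, when $|\mathcal J|\leq|E|$.

\subsection{SSA1 and disconnected regions}\label{unions}

Let the bulk be a solid cylinder, and let $\K$ come from the whole boundary or a time strip. An interval and its complement then have the same entropy. The entropy of a finite union of intervals on a boundary Cauchy slice is the least sum of single-interval entropies over the non-crossing pairings of its end points.

For entropies of this form, Czech and Dong \cite[Lemma 2 and section 4]{CD} showed that SSA2 for adjacent intervals implies every inequality that has a proof by a contraction map \cite{Bao}. These include SSA1, SSA2 and the monogamy of mutual information. Their argument uses nothing else about the bulk. It does use the case of empty $B$, which holds here because of the cutoff divergence.

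\begin{corollary}
In this setting, and under Assumption H, conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{many} together are equivalent to each of the following: SSA1 for adjacent intervals; SSA2 for all finite unions of intervals; all inequalities proved by contraction maps, for all finite unions of intervals.
\end{corollary}

\begin{proof}
Let $O$ be the complement of $A\cup B\cup C$. Taking complements turns SSA1 for $(A,B,C)$ into SSA2 for $(O,A,B)$. The rest follows from Theorem~\ref{many} and the result just quoted.
\end{proof}

For a planar boundary and a bulk of trivial topology, close the line with one more interval containing infinity. The additional inequalities needed in \cite{CD} are then SSA1 for adjacent intervals. The domain wall \eqref{dwmetric} satisfies them. It therefore obeys all the inequalities in the corollary, although it violates nesting.

\section{Strips in higher dimensions}\label{strips}

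Consider a metric in $d+1$ dimensions of the form
\[
\hat g=g_3+\sum_{j=1}^{d-2}e^{2\phi_j}dx_j^2,
\]
where $g_3$ and the $\phi_j$ depend arbitrarily on the remaining three coordinates. Assume that, in Fefferman--Graham form, it approaches AdS$_{d+1}$ with relative corrections $O(z^\delta)$ in the sense of \eqref{asym}, with $\delta>d-2$. Assume also that the HRT surfaces of strips extended along the $x_j$ share this translation symmetry.

The area of such a surface per unit transverse volume is a length in the metric $g=e^{2\phi}g_3$, where $\phi=\sum_j\phi_j$. This metric has the form \eqref{asym} with $\nu=d-1$. Theorems~\ref{phase}, \ref{one} and \ref{many} therefore hold for adjacent parallel strips, under the same hypotheses on the geodesics of $g$.

It remains to express the integrand through $\hat g$. For null $k$, with $\nabla$ the connection of $g_3$, the warped product and conformal transformation formulas give
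\begin{align*}
\mathrm{Ric}_{\hat g}(k,k)&=\mathrm{Ric}_{g_3}(k,k)-\nabla^2\phi(k,k)-\sum_j(k\phi_j)^2,\\
\mathrm{Ric}_{g}(k,k)&=\mathrm{Ric}_{g_3}(k,k)-\nabla^2\phi(k,k)+(k\phi)^2 .
\end{align*}
The null second fundamental form of the surface has transverse eigenvalues $k\phi_j$. It is traceless, so its remaining eigenvalue is $-k\phi$ and it equals the shear $\sigma$. The weighted NCC thus becomes
\begin{equation}
\int_\gamma w_\pm\big(\hat R_{\mu\nu}k_\pm^\mu k_\pm^\nu+\sigma^\pm_{\mu\nu}\sigma_\pm^{\mu\nu}\big)\,ds\geq0 .
\end{equation}
In empty AdS$_{d+1}$ with $d>2$, $L$ is a constant minus a positive multiple of $(\Delta u\Delta v)^{1-d/2}$. At equal time \eqref{main} gives $\tan\E_\pm=(d-2)/d$. The shear leaves a finite margin, and the vacuum saturates the condition for strips only when $d=2$.

\section{Conclusions}

For regular geodesics, the phases of the mixed second derivatives of the entropy are positively weighted integrals of the null curvature. With one family of geodesics, SSA2 is equivalent to the non-negativity of these integrals. This replaces the sufficient pointwise condition of \cite{Wall,P} by an optimal one, and removes the symmetry and smallness assumptions of \cite{LRSV,BHRT}. With several families, the exact criterion involves in addition an integer and an ordering at the transitions. The domain wall shows that strong subadditivity is strictly weaker than the NCC, and that it implies neither nesting nor the unweighted average.

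Three questions remain. We have not decided whether a phase disconnected from the short geodesics can have $n\neq0$ in a spacetime obeying SSA2, or whether the ordering of transitions follows from condition (i) by a global argument. On the plane we have not characterized SSA1, which we had to assume or check separately. Finally, in higher dimensions we treated only strips. For general shapes the Jacobi equation is an elliptic system, and the phase argument does not apply as it stands.

\appendix

\section{Geodesics near the boundary}\label{A}

The parameterization by boundary momenta is a Lorentzian version of the one used for asymptotically hyperbolic manifolds in \cite{GGSU}.

\subsection{Proof of Lemma~\ref{ends}}

(a) Near an end $\xi$ is bounded, so $W=(1-z^{2\nu}h^{ab}\xi_a\xi_b)^{1/2}$ tends to $1$ and $z$ can be used as the parameter. Near $p$ the unit speed condition gives $\xi_z=z^{-\nu}FW$, and Hamilton's equations become
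\begin{equation}\label{ham}
\frac{dy^a}{dz}=\frac{z^\nu Fh^{ab}\xi_b}{W},\qquad
\frac{d\xi_a}{dz}=\frac{\partial}{\partial y^a}\big(z^{-\nu}FW\big),\qquad
\frac{ds}{dz}=\frac{F}{z^\nu W}.
\end{equation}
The same equations hold near $q$ after reversing $s$ and $\xi$.

The right sides of the first two equations, and all their derivatives in $(y,\xi)$, are $O(z^\nu)$ and $O(z^{\delta-\nu})$. Both bounds are integrable. Picard iteration from $z=0$ therefore gives a unique solution for each initial value, and the flow to small positive $z$ is a smooth local diffeomorphism. Composing it with the interior geodesic flow and the reversed flow at $q$ gives the smooth parameterization.

The third equation shows that the limit defining $L$ exists, locally uniformly. The first variation of $L_\epsilon$ is the difference of $\xi_a\,dy^a$ between its two ends. It converges locally uniformly to \eqref{first}. Integrating the first equation gives \eqref{leave}, and this expansion may be differentiated in $P$.

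(b) Use the frame $z^\nu\partial_\mu$. In the model metric $g_0=z^{-2\nu}(dz^2+du\,dv)$ this frame is parallel along $\partial_z$, and its connection coefficients along $\partial_a$ are $O(1/z)$. The corrections in \eqref{asym} add $O(z^{\delta-1})$. Since $dy/dz=O(z^\nu)$, the equation of parallel transport in $z$ has coefficients $O(z^{\delta'-1})$. The frame components of a parallel field thus converge at each end, with error $O(z^{\delta'})$, and their limits at $p$ can be prescribed.

The tangent is asymptotic to $z^\nu\partial_z$ at $p$ and to $-z^\nu\partial_z$ at $q$. The stated limits at $p$ therefore define null normals, with $k_+$ future directed. Parallel transport preserves orientation and time orientation. So at $q$ the fields $k_+$ and $k_-$ are asymptotic to positive multiples of $z^\nu\partial_u$ and $z^\nu\partial_v$ respectively.

The Ricci tensor of $g_0$ is a constant combination of $z^{-2}dz^2$ and $z^{-2}du\,dv$, so its $uu$ and $vv$ components vanish. The coordinate components of the Ricci tensor of $g$ differ from it by $O(z^{\delta-2})$. This gives the bound on $R_\pm$, and also $V=O(z^{2\nu-2})$.

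(c) Variations at fixed $z$ and at fixed $s$ differ by a multiple of $\dot\gamma$, which does not affect $\alpha$ or $\beta$. Near $p$, differentiating \eqref{leave} with $h_0^{uv}=2$ gives
\[
Z=-\frac{2z^{\nu+1}}{\nu+1}(\partial_v+i\partial_u)+o(z^{\nu+1})
\]
in coordinate components. This is \eqref{atp} with $\kappa=\sqrt2/(\nu+1)$. Near $q$ we have $Z^b\to J_{bu}+iJ_{bv}$, and the limits of $k_\pm$ give \eqref{atq}. By \eqref{jacobi}, $\ddot\alpha$ and $\ddot\beta$ are $O(z^{2\nu-1})$ near $p$. This is integrable in $s$, so $\dot\alpha$ and $\dot\beta$ are bounded there. \qed

\subsection{Proof of Lemma~\ref{short}}

The estimates above are locally uniform in $(p,P)$, and uniform over metrics that obey \eqref{asym} with the same constants. Divide $\alpha$ and $\beta$ by a positive function equal to $z$ near $p$ and to $z^{-\nu}$ near $q$. The quotients extend continuously to the geodesic with its end points added, and depend continuously on the geodesic and on the metric. Hence regularity is an open condition. The numbers $\E_\pm$ are continuous, because by \eqref{args} they are total changes of phase of these non-vanishing functions.

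Put $p$ at the origin. Rescale the coordinates by $\lambda$ and the metric by a constant, which changes no phase. The corrections in \eqref{asym} become $O(\lambda^{-\delta}z^\delta)$ and the initial momentum becomes $dx$. It is therefore enough to treat the geodesic of $g_0$ with $\xi=dx$.

This geodesic is the strictly convex arc $t=0$, $dx/dz=\pm z^\nu/\sqrt{1-z^{2\nu}}$. Boosts and dilations about $p$ map geodesics from $p$ to geodesics from $p$. On the arc their generators are $x\partial_t$ and $x\partial_x+z\partial_z$. The first never vanishes, and the second is nowhere tangent, by convexity. So $D\neq0$. They move $q$ in independent directions, so $J$ is invertible. Finally, time reflection gives $\E_+=\E_-$, and \eqref{bound} gives $|\E_\pm|<\pi/4$. \qed

\section{Domain wall computation}\label{B}

We prove Proposition~\ref{wall}. The definition \eqref{dwmetric} is the usual Abel inversion for recovering a metric from interval entropies \cite{Bilson}, and $c$ is proportional to the entropic $c$-function of \cite{CH,MS}. It can be written
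\begin{equation}\label{abel}
F(z)=\frac2\pi\int_0^z\frac{X'(\zeta)\,d\zeta}{\sqrt{z^2-\zeta^2}}.
\end{equation}

\subsection{Strong subadditivity respected}

The momentum $\xi$ is conserved, and $F^2\dot z^2=z^2(1-z^2h_0^{ab}\xi_a\xi_b)$. A geodesic returns to the boundary exactly when $\xi$ is space-like, and it turns at $z_*=1/|\xi|$. Its end points are separated along $h_0^{ab}\xi_b$ by the proper distance
\begin{equation}\label{width}
l=2\int_0^{z_*}\frac{zF(z)\,dz}{\sqrt{z_*^2-z^2}}=2X(z_*).
\end{equation}
The last step uses \eqref{abel} and $\int_\zeta^{z_*}z\,dz/\sqrt{(z^2-\zeta^2)(z_*^2-z^2)}=\pi/2$.

As $X$ is a diffeomorphism of $(0,\infty)$, each interval has exactly one geodesic, and $J$ is invertible. From \eqref{first} we get $dL/dl=1/z_*$. With $l^2=\Delta u\Delta v$ this gives
\begin{equation}\label{grad}
\frac{\partial L}{\partial\Delta u}=\frac{c(z_*)}{\Delta u},\qquad\frac{\partial L}{\partial\Delta v}=\frac{c(z_*)}{\Delta v}.
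\end{equation}
Both expressions are positive, so the entropy grows with the interval and SSA1 holds. Both are non-increasing in $\Delta u$ and in $\Delta v$, so \eqref{local} and SSA2 hold.

To exclude interior conjugate points we may boost to $t=0$. The boost about $p$ gives a nowhere vanishing Jacobi field normal to this slice. Within the slice, let $j$ be the outward normal component of the field obtained by increasing $z_*$ at fixed $p$. It is positive at the vertex, and also near $q$ because $X'>0$. Let $j_0$ be the outward normal component of $\partial_x$, which vanishes only at the vertex.

The functions $j$ and $j_0$ solve the same scalar Jacobi equation, and their Wronskian is a non-zero constant. So $j/j_0$ is strictly monotone on each half of the geodesic. On the first half it tends to zero at $p$, and on the second half it is positive near both ends. Hence $j$ has no zero and the geodesic is regular. Theorem~\ref{one} now gives the weighted NCC, which proves (a).

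\subsection{NCC and nesting violated}

For $z>2$, write $X=c_0\zeta+(c-c_0)\zeta$ in \eqref{abel} and integrate the second term by parts:
\begin{equation}\label{tail}
F(z)=c_0-\frac2\pi\int_0^2\frac{(c(\zeta)-c_0)\,\zeta^2\,d\zeta}{(z^2-\zeta^2)^{3/2}}.
\end{equation}
Thus $F<c_0$ and $F'>0$ there. For null $k$ the metric \eqref{dwmetric} has
\begin{equation}\label{ric}
R_{\mu\nu}k^\mu k^\nu=-\frac{F'}{zF}(k^z)^2,
\end{equation}
which proves (b).

For (c), take $2<z_1<z_2$ and choose $t_1$ with
\[
\int_{z_1}^{z_2}F\,dz<t_1<c_0(z_2-z_1).
\]
Let $B$ have end points $(t,x)=(0,\pm c_0z_1)$, and let $A\cup B\cup C$ have end points $(t_1,\pm c_0z_2)$. The upper bound on $t_1$ makes $A$ and $C$ space-like. By \eqref{width} the two vertices are at $x=0$ with $(t,z)=(0,z_1)$ and $(t_1,z_2)$. The lower bound on $t_1$ makes them time-like separated.

\subsection{Unweighted average violated}

For $z_*>2$ the function $c$ is constant. The derivatives \eqref{local} with $a\neq b$ then vanish by \eqref{grad}. Since $\E_\pm\in[0,\pi/2)$, it follows that $\E_\pm=0$.

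On a geodesic at equal time, $k_\pm^z=z^2/(\sqrt2Fz_*)$ and $ds=Fz_*|dz|/(z\sqrt{z_*^2-z^2})$. Using \eqref{ric}, and differentiating the form $c(z_*)=\int_0^{\pi/2}F(z_*\sin\phi)\sin\phi\,d\phi$ of \eqref{width}, we find
\[
\int_\gamma R_\pm\,ds=\frac1{z_*}\int_0^{z_*}\frac{(1/F)'\,z^2\,dz}{\sqrt{z_*^2-z^2}},\qquad
0=z_*^2\,c'(z_*)=\int_0^{z_*}\frac{F'\,z^2\,dz}{\sqrt{z_*^2-z^2}}.
\]
By the second identity we may replace $1/F$ in the first by
\[
U=\frac1F+\frac F{c_0^2}-\frac2{c_0}=\frac{(F-c_0)^2}{c_0^2F}\geq0 .
\]
Equation \eqref{tail} gives $U=O(z^{-6})$ and $U'=O(z^{-7})$. The range $z>z_*/2$ thus contributes $O(z_*^{-4})$ to $z_*^2\int_\gamma R_\pm\,ds$, and dominated convergence applies to the rest. Hence
\[
\lim_{z_*\to\infty}z_*^2\int_\gamma R_\pm\,ds=\int_0^\infty z^2U'\,dz=-2\int_0^\infty zU\,dz<0,
\]
which proves (d). \qed

\end{document}
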